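\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\reg}{\mathrm{reg}}\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ext}{Ext}
\title{Differential operators on toric hyperK\"ahler cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

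\begin{document}
\maketitle
\begin{abstract}
We classify the toric hyperK\"ahler cones whose coordinate ring is a simple module over its ring of differential operators. An irreducible such cone either has this property or has no operator of negative degree at all. As a consequence, character varieties of closed surfaces, moduli of Higgs bundles and moduli of sheaves on K3 surfaces are in general not reductive quotients of smooth varieties, even locally.
\end{abstract}

\tableofcontents

\section{Introduction}
Kaledin's conjecture that symplectic singularities are conical is now a theorem, by the work of Namikawa--Odaka \cite{NO} and Xu--Zhuang \cite{XZ}. Odaka \cite{Od} has further shown that the cone is K-polystable and carries a hyperK\"ahler cone metric. In these respects an arbitrary symplectic singularity behaves like a finite quotient of a symplectic vector space.

One may ask whether the resemblance persists on the algebraic side. A reductive quotient of a smooth variety is of klt type \cite{BGLM}, but it also has a finer property. Its local rings are \emph{$D$-simple}: no nonzero proper ideal is preserved by all differential operators. This holds because $D$-simplicity passes to subrings which are direct summands as modules \cite[Proposition 3.1]{Sm}. Levasseur and Stafford asked which rings are $D$-simple \cite[0.13.3]{LS89}. On a cone, $D$-simplicity requires operators of negative degree. There are none on the cone over a plane cubic \cite{BGG}. There are none on the cone over a cubic surface either, although it is klt \cite{Ma}. On the symplectic side, Astashkevich--Brylinski \cite{AB} found degree-lowering operators of order four on the classical minimal nilpotent orbits, and Levasseur--Stafford \cite{LS99} explained them in type A.

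The minimal orbit closures of type A are the first examples of toric hyperK\"ahler cones \cite{BD}. In this paper we answer the question for all of these cones, and find the optimal bound for the degree of an operator in terms of its order. The same cones describe many moduli spaces at points with abelian stabilizer, which gives the applications.

Our results are narrower in scope than \cite{Od}, and their proofs do not depend on it. We do not classify $D$-simple symplectic singularities in general. The classification is complete in the toric hyperK\"ahler class, and for moduli spaces we prove only the negative direction.

\subsection*{Notations and setup}
Varieties are integral and defined over $\C$. A \emph{cone} is an affine variety $Y$ such that $\OO(Y)$ is graded by nonnegative rational numbers, with $\OO(Y)_0=\C$. A \emph{symbol} of order $j$ and degree $d$ is a nonzero section of $\Sym^jT_{Y^{\reg}}$ which is homogeneous of degree $d$. We regard it as a function on $T^*Y^{\reg}$. The sign is such that $\partial/\partial x$ has degree $-\deg x$. Put
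\[
\tau(Y)=\inf\{c\ge0\mid d\ge-cj\text{ for every symbol of order $j$ and degree $d$}\}.
\]
A nonzero homogeneous differential operator has a principal symbol of the same order and degree. So if $\tau(Y)=0$, then every ideal $\OO(Y)_{\ge d}$ is preserved by all differential operators.

Let $\Lambda\simeq\Z^m$ with $m\ge1$, and $W=\Lambda\otimes\C$. Let $\cA=(\ell_1,\dots,\ell_N)$ be nonzero integral linear forms spanning $W^*$. They embed $\Lambda$ in $\Z^N$ and $W$ in $\C^N$. The group $T=\Hom(\Z^N/\Lambda,\C^*)\subset(\C^*)^N$ has dimension $k=N-m$ and acts on $T^*\C^N$. Its \emph{weights} $q_1,\dots,q_N\in\C^N/W\simeq\C^k$ are the images of the standard basis. The toric hyperK\"ahler cone of these data is
\[
X=M\git T,\qquad M=\Bigl\{(x,y)\in\C^{2N}\Bigm|\sum_e x_ey_e\,q_e=0\Bigr\},\qquad \deg x_e=\deg y_e=1.
\]
We have $\OO(M)=\C[W][x,y]/(x_ey_e-\ell_e)$. This ring is free over $\C[W]$ on the monomials $r^\lambda=\prod_ex_e^{\max(\lambda_e,0)}y_e^{\max(-\lambda_e,0)}$ for $\lambda\in\Z^N$, and it is a domain. Hence, as in \cite[\S4]{BFN},
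\begin{equation}\label{eq:ring}
\OO(X)=\bigoplus_{\lambda\in\Lambda}\C[W]\,r^\lambda,\qquad
r^\lambda r^\mu=\prod_e\ell_e^{(|\lambda_e|+|\mu_e|-|\lambda_e+\mu_e|)/2}\;r^{\lambda+\mu}.
\end{equation}
We shall use two conditions on $\cA$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $\cA$ is \emph{reduced}: no two of the $\ell_e$ are proportional.
\item\label{H2} $\cA$ is \emph{irreducible}: it cannot be split into two nonempty parts whose spans meet only in $0$.
\end{enumerate}
The linear relations among the $\ell_e$ are exactly
\begin{equation}\label{eq:relations}
\sum_e\phi(q_e)\,\ell_e=0,\qquad \phi\in(\C^k)^*.
\end{equation}
Thus \ref{H1} says that every hyperplane of $\C^k$ misses at least three weights. Condition \ref{H2} is equivalent to the same condition on the weights, since both say that $W\subset\C^N$ does not split along a partition of the coordinates.

There is no loss in assuming \ref{H1}. If $\ell_{e'}=c\ell_e$, replace these two forms by the single integral form $(1+|c|)\ell_e$. By \eqref{eq:ring}, the graded ring $\OO(X)$ is unchanged up to a rescaling of the $r^\lambda$. Under \ref{H1} and \ref{H2}, let $\nu$ be the number of distinct lines spanned by the nonzero weights. We call $\cA$ \emph{tame} if $\nu\le k+1$, and \emph{wild} if $\nu\ge k+2$.

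\begin{theorem}[Dichotomy]\label{thm:main}
Let $X$ be a toric hyperK\"ahler cone satisfying \ref{H1} and \ref{H2}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\cA$ is tame, then $\OO(X)$ is $D$-simple and $\tau(X)=2^{-k}$. The least order of a nonzero differential operator of degree $-2$ is $2^{k+1}$.
\item If $\cA$ is wild, then $\tau(X)=0$. In particular, $X$ has no nonzero differential operator of negative degree.
\end{enumerate}
\end{theorem}

For $k=1$, $N\ge3$ and equal weights, $X$ is the minimal nilpotent orbit closure of $\mathfrak{sl}_N$, and (1) recovers the order four of \cite{AB,LS99}. Wild cones occur already in dimension four, for example for the weights $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$.

\begin{corollary}[Classification]\label{cor:class}
Present a toric hyperK\"ahler cone $X$ by a reduced $\cA$. Then $\OO(X)$ is $D$-simple if and only if every irreducible component of $\cA$ is tame.
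\end{corollary}

\begin{corollary}[Moduli spaces which are not quotient singularities]\label{cor:moduli}
Let $y\in Y$ be one of the following.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $Y=\Hom(\pi_1\Sigma,G)\git G$, where $\Sigma$ is a compact Riemann surface of genus $g\ge2$, and $G$ is a connected reductive group with a simple factor not of type $A_1$ or $A_2$. The point $y$ is a representation whose image is Zariski dense in a maximal torus.
\item $Y$ is the moduli space of $G$-Higgs bundles on $\Sigma$, with $G$ and $\Sigma$ as in \textup{(1)}, and $y$ corresponds to such a representation.
\item $Y$ is a moduli space of Gieseker semistable sheaves on a polarized K3 surface, and $y=[F_1\oplus\dots\oplus F_n]$ with $n\ge4$. The $F_i$ are pairwise non-isomorphic stable sheaves with the same Mukai vector $v$, and $v^2\ge2$.
\end{enumerate}
Then $\OO_{Y,y}$ is not $D$-simple. No \'etale neighbourhood of $y$ is a quotient of a smooth affine variety by a reductive group. In particular, $Y$ is not the good moduli space of any smooth algebraic stack of finite type with affine diagonal.
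\end{corollary}

This contrasts with character varieties of free groups and moduli of vector bundles on curves, which are constructed as reductive quotients of smooth varieties.

\subsection{The main technical ingredients}
\begin{enumerate}
\item We pass from $X$ to the cone $K(\cA)$ obtained from $W$ by adjoining all $\sqrt{\ell_e}$. This is Hirzebruch's Kummer cover \cite{Hi} of exponent two, and it has half the dimension of $X$. The leading term of a symbol along the conormal directions of the torus orbits in $X$ turns out to be a symbol on $K(\cA)$.
\item The cone $K(\cA)$ is an intersection of diagonal quadrics. Its orthogonal symmetries allow us to remove variables without decreasing $\tau$.
\item In the wild case this process ends at the cone over an elliptic curve, a nodal K3 surface, or a smooth intersection of two quadrics. Known results exclude symbols of negative degree on these. The link between such symbols and bigness of the tangent bundle is due to Hsiao \cite{Hs}, and was used in this way by Mallory \cite{Ma}.
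\end{enumerate}

\subsection{Organization of the proof}
Sections \ref{sec:symbols} and \ref{sec:config} are independent preparations, on symbols and on configurations of points respectively. The core is \S\ref{sec:core}, which proves the upper bounds for $\tau(X)$. In \S\ref{sec:end} we construct the operators in the tame case and deduce the corollaries.

\section{Symbols on cones}\label{sec:symbols}
We repeatedly use the following remark. Suppose that every symbol of order $j$ and degree $d$ on $Y$ gives a symbol of order at most $j$ and degree at most $d$ on $Y'$. Then $\tau(Y)\le\tau(Y')$.

\subsection{Sums of squares}
Let $V$ be a cone and $0\ne f\in\OO(V)$ homogeneous of positive degree. Put
\[
V_n=\{(v,w)\in V\times\C^n\mid w_1^2+\dots+w_n^2=f(v)\},\qquad \deg w_i=\tfrac12\deg f.
\]
The $\OO(V)$-module $\OO(V_n)$ is free, with a homogeneous basis in nonnegative degrees. For $n\ge2$ the generic fiber over $V$ is integral, so $V_n$ is integral.

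\begin{lemma}\label{lem:squares}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n\ge2$ and $V_{n-1}$ is integral, then $\tau(V_n)\le\tau(V_{n-1})$.
\item If $n\ge2$, or if $n=1$ and $V_1$ is a normal variety, then $\tau(V_n)\le\tau(V)$.
\item Let $c\ge1$ and $V'=\{ab=f^c\}\subset V\times\C^2$, with $\deg a=\deg b$. If $V_1$ is integral, then $\tau(V')\le\tau(V_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\iota$ be the reflection $w_n\mapsto-w_n$. The variety $V_{n-1}$ is a Cartier divisor in $V_n$, and is also the fixed locus of $\iota$. The first fact gives $V_{n-1}^{\reg}\subset V_n^{\reg}$, and the second shows that $V_{n-1}\cap V_n^{\reg}$ is smooth. Therefore the fixed locus of $\iota$ on $T^*V_n^{\reg}$ is $T^*V_{n-1}^{\reg}$.

All reflections in $O(n,\C)$ are conjugate to $\iota$. So if a symbol $s$ is nonzero at a covector fixed by some reflection, then a translate of $s$ restricts to a symbol on $V_{n-1}$ of the same order and degree. A covector at $(v,w)$ is the restriction of $\xi+\eta\cdot dw$, where $\xi$ is a Zariski covector of $V$ and $\eta\in\C^n$. It is fixed by any reflection fixing $w$ and $\eta$.

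Suppose $n\ge3$. For $f(v)\ne0$ and general $\eta$, the vectors $w,\eta$ span a nondegenerate plane. Its orthogonal complement contains a non-isotropic vector, so such a reflection exists. These covectors are dense, which proves the claim.

Suppose $n=2$. The vector field $J=w_1\partial_{w_2}-w_2\partial_{w_1}$ has degree $0$. It vanishes only on $\{w=0\}$, which has codimension two in $V_2$. Hence $\{J=0\}$ is a reduced irreducible hypersurface of $T^*V_2^{\reg}$. Write $s=J^is'$, where $s'$ does not vanish identically on this hypersurface. Then $s'$ is a symbol of the same degree as $s$, and of no larger order. Where $J=0$ and $f\ne0$, the vector $\eta$ is a multiple of the non-isotropic vector $w$, so the covector is fixed by a reflection. We apply the preceding argument to $s'$.

(b) By (a) we may assume $n\le2$. Let $p:V_n\to V$ be the projection. For $n=1$ put $s'=s$, and for $n=2$ take $s'$ as above. Evaluating $s'$ on covectors pulled back from $V$ gives a section of $p^*\Sym^{j'}T_{V^{\reg}}$ on the smooth locus of $p^{-1}(V^{\reg})$, where $j'$ is the order of $s'$.

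This section is nonzero. For $n=1$ the reason is that $p$ is generically \'etale. For $n=2$, the pulled-back covectors are generically those with $J=0$. Moreover $p^{-1}(V^{\reg})$ is normal: for $n=2$ it is a hypersurface in a smooth variety, and is smooth outside $\{w=0\}$. So the section extends over $p^{-1}(V^{\reg})$. Expand it in a homogeneous basis of $\OO(V_n)$ over $\OO(V)$. Any nonzero coefficient is a symbol on $V$ of order $j'$ and degree at most $\deg s$.

(c) After a linear change of coordinates, $V_2=\{\alpha\beta=f\}$. The map $a=\alpha^c$, $b=\beta^c$ identifies $V'$ with $V_2/\mu_c$. The action is free outside $\{\alpha=\beta=0\}$, which has codimension two. Thus symbols on $V'$ pull back to symbols on $V_2$, and we apply (a).
\end{proof}

\subsection{Three cones without symbols of negative degree}
We use two known theorems. The first is Miyaoka's generic semipositivity \cite[Corollary 8.6]{Mi}. It says that if a normal projective variety $Z$ is not uniruled, then $\Omega_Z$ is nef on a general complete intersection curve of sufficiently large degree. The second is the main theorem of \cite{BEHLV}. It says that if $Z$ is a smooth complete intersection of two quadrics of dimension $e\ge2$, then $\bigoplus_iH^0(Z,\Sym^iT_Z)$ is a polynomial ring in $e$ variables.

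\begin{lemma}\label{lem:base}
Let $Y$ be the cone over a polarized variety $(Z,L)$. Then $\tau(Y)=0$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z$ is a smooth curve of genus one;
\item $Z$ is a K3 surface with at most ordinary double points;
\item $Z$ is a smooth complete intersection of two quadrics of dimension $e\ge2$, and $L=\OO_Z(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $s$ is a symbol of degree $d<0$. Restrict it to the $\C^*$-bundle over $Z^{\reg}$, and divide it by the highest possible power of the Euler field. Evaluating on covectors from $Z^{\reg}$, we obtain
\[
0\ne\bar s\in H^0(Z^{\reg},\Sym^iT\otimes L^d)\qquad\text{for some }i\ge0.
\]
In case (i) this line bundle has negative degree, a contradiction. In case (ii), restrict $\bar s$ to a general curve of large degree. It gives a nonzero map from the nef bundle $\Sym^i\Omega_Z$ to the negative line bundle $L^d$, which is impossible. In case (iii), $Z$ is projective and so $i>0$. The space $\bar s\cdot H^0(Z,L^{-d})$ then generates a subalgebra of dimension $e+1$ in a polynomial ring in $e$ variables, which is again impossible.
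\end{proof}

\section{Configurations of weights}\label{sec:config}
This section is linear algebra. The first lemma is the familiar ear decomposition of a connected matroid, and the second is in the style of the excluded series minor theorems; see \cite{Ox}. A \emph{circuit} is a minimal linearly dependent set.

\begin{lemma}\label{lem:ear}
Let $S$ be a finite irreducible set of vectors, and $B$ a nonempty proper subset. There is a nonempty independent set $D\subset S\setminus B$ whose span meets that of $B$ in a line. This line is spanned by a linear combination of $D$ with all coefficients nonzero.
\end{lemma}
\begin{proof}
By irreducibility, the spans of $B$ and $S\setminus B$ meet nontrivially. Take $D\subset S\setminus B$ minimal such that its span meets that of $B$ nontrivially. Then $D$ is independent, and every nonzero vector of the intersection involves every element of $D$. The latter forces the intersection to be a line.
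\end{proof}

\begin{lemma}\label{lem:config}
Let $P\subset\PP^{k-1}$ be a finite irreducible spanning set of at least $k+2$ points. There is a subspace $F\subset\C^k$, possibly zero and spanned by points of $P$, with the following property. The image $P'\subset\PP(\C^k/F)$ of the points outside $F$ is one of:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item at least four points of $\PP^1$;
\item six points of $\PP^2$, no four of them collinear;
\item five points $p_0,\dots,p_4$ of $\PP^2$, where $p_1,\dots,p_4$ are in general position and $p_0=\overline{p_1p_2}\cap\overline{p_3p_4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a circuit $C\subset P$. It is a proper subset, as $P$ has at least two independent relations. Adjoin the set $D$ of Lemma \ref{lem:ear} to $C$. The resulting set $P_0$ is irreducible, and its space $R$ of linear relations has dimension two. Project from a complement to the span of $P_0$, chosen to be spanned by points of $P$. We may then assume that $P_0$ spans, so that $|P_0|=k+2$.

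Each point of $P_0$ defines a nonzero linear form on $R$, namely its coefficient in a relation. Group the points by proportionality of these forms, and let $c_1\ge\dots\ge c_h$ be the sizes of the classes. Irreducibility of $P_0$ means $h\ge3$. That its points are distinct means that every nonzero relation has at least three terms, that is, $|P_0|-c_1\ge3$.

Suppose $k\ge4$, so $|P_0|\ge6$, and project from a point of the largest class. The remaining points have the same relation space $R$, so the effect is to delete one member of that class. Both inequalities persist. This is clear if $c_1=1$ or $c_1>c_2$. If $c_1=c_2\ge2$, then $|P_0|\ge2c_1+1$, and hence $|P_0|-c_1\ge(|P_0|+1)/2>3$. Repeating, we reach $k\le3$. If $k=2$ we are in case (I).

Let $k=3$. Then $|P_0|=5$ and some class is a singleton. Its complement is a circuit $p_1,\dots,p_4$, which consists of four points in general position. Let $P'$ be the image of $P$ at this stage. If some point of $P'$ lies on at least four lines joining it to other points of $P'$, we project from it and obtain (I).

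Otherwise, any further point $p\in P'$ lies on one of the lines $\overline{p_1p_i}$, say $\overline{p_1p_2}$. It also lies on one of the lines $\overline{p_3p_i}$, necessarily $\overline{p_3p_4}$. So $p$ is one of the three diagonal points of the quadrangle. These three points are not collinear in characteristic zero. If all of them belonged to $P'$, each would lie on four joining lines. Hence exactly one or two of them occur, which gives (III) or (II).
\end{proof}

\section{The Kummer cover and the upper bounds}\label{sec:core}
Throughout this section we assume \ref{H1} and \ref{H2}. For a nonempty subset $\cB\subset\cA$, put
\[
K(\cB)=\Bigl\{u\in\C^{\cB}\Bigm|\sum c_eu_e^2=0\text{ whenever }\sum_{\ell_e\in\cB}c_e\ell_e=0\Bigr\},\qquad\deg u_e=1.
\]
Its coordinate ring is obtained from the symmetric algebra of the span of $\cB$ by adjoining the square roots $u_e=\sqrt{\ell_e}$. It is free over that algebra. By \ref{H1} the $\ell_e$ are independent modulo squares, so $K(\cB)$ is integral. It is smooth wherever at most one $u_e$ vanishes. Being Cohen--Macaulay and smooth in codimension one, it is normal.

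\subsection{From the hyperK\"ahler cone to the Kummer cover}
\begin{proposition}\label{prop:kummer}
We have $\tau(X)\le\tau(K(\cA))$.
\end{proposition}
\begin{proof}
Write $K=K(\cA)$. Let $\pi:X\to W$ be the quotient by the torus $H=\Hom(\Lambda,\C^*)$, which acts on $r^\lambda$ with weight $\lambda$. Setting $x_e=y_e=u_e$ defines a graded morphism $\epsilon:K\to X$ over $W$. A superscript $\circ$ denotes the part lying over the complement of the hyperplanes $\ell_e=0$. Then $X^\circ\to W^\circ$ is a principal $H$-bundle, and $K^\circ\to W^\circ$ is \'etale and surjective.

\medskip\noindent\textbf{Step 1: take the leading term.}
Let $J_1,\dots,J_m$ be the vector fields given by a basis of $\operatorname{Lie}H$. They have degree $0$. They cut out transversally the smooth irreducible subvariety
\[
\mathcal Z=X^\circ\times_WT^*W\subset T^*X^\circ .
\]
Let $s$ be a symbol on $X$ of order $j$ and degree $d$. Passing to a weight component, we may assume that it is an eigenvector of $H$. Let $n$ be its order of vanishing along $\mathcal Z$. Modulo $(J_1,\dots,J_m)^{n+1}$ there is a unique expression
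\[
s\equiv\sum_{|I|=n}s_IJ^I,\qquad s_I\in\OO(\mathcal Z).
\]
Choose $I$ with $s_I\ne0$. This function is an $H$-eigenvector of degree $d$, and is homogeneous of degree $j-n$ along the fibers of $T^*W$. The map
\[
T^*K^\circ=K^\circ\times_WT^*W\longrightarrow\mathcal Z
\]
induced by $\epsilon$ meets every $H$-orbit. Hence $s_I$ pulls back to a nonzero function $\bar s$ on $T^*K^\circ$, of order $j-n$ and degree $d$. It remains to prove that $\bar s$ is regular over the general points of each divisor $u_e=0$.

\medskip\noindent\textbf{Step 2: describe $X$ near a hyperplane.}
Fix a point of $K$ at which only $u_e$ vanishes. Write $\ell_e=c\ell$ with $\ell$ primitive and $c\in\Z_{>0}$. Let $U\subset W$ be a small polydisc around the image of this point, with coordinates $z_1=\ell,z_2,\dots,z_m$. The $u_{e'}$ with $e'\ne e$ determine invertible holomorphic functions on $U$. Put $\gamma=u_e/\sqrt c$, so that $\gamma^2=z_1$ and $(\gamma,z_2,\dots,z_m)$ are local coordinates on $K$. Set
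\[
\tilde r^\lambda=c^{-|\lambda_e|/2}\prod_{e'\ne e}u_{e'}^{-|\lambda_{e'}|}\cdot r^\lambda,\qquad\text{so that}\quad\epsilon^*\tilde r^\lambda=\gamma^{c|\ell(\lambda)|}.
\]
Choose a basis $\lambda^1,\dots,\lambda^m$ of $\Lambda$ with $\ell(\lambda^1)=1$ and $\ell(\lambda^i)=0$ for $i\ge2$. By \eqref{eq:ring}, the functions $A_\pm=\tilde r^{\pm\lambda^1}$ and $h_i=\tilde r^{\lambda^i}$ $(i\ge2)$ give
\[
\pi^{-1}(U)=\{(z,A_+,A_-)\in U\times\C^2\mid A_+A_-=z_1^c\}\times(\C^*)^{m-1}.
\]
This is the quotient by $\mu_c$ of the manifold $\widetilde X=\{ab=z_1\}\times(\C^*)^{m-1}$, via $A_+=a^c$ and $A_-=b^c$. The action is free outside the codimension two set $a=b=0$. By Hartogs' theorem, $s$ lifts to a holomorphic function on $T^*\widetilde X$. Near our point, $\epsilon$ lifts to $\widetilde X$ as $a=b=\gamma$, $h_i=1$.

\medskip\noindent\textbf{Step 3: prove regularity.}
Use the coordinates $a,b,z_i,h_i$ $(i\ge2)$ on $\widetilde X$, with dual fiber coordinates $\alpha,\beta,\xi_i,\eta_i$. Up to a constant linear change, the functions $J_1,\dots,J_m$ are
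\[
a\alpha-b\beta,\qquad h_2\eta_2,\ \dots,\ h_m\eta_m.
\]
Expand $s$ as a polynomial in the $h_i\eta_i$. The coefficient of a monomial of degree $n'\le n$ vanishes to order at least $n-n'$ along $\{a\alpha=b\beta,\ ab\ne0\}$. This set is dense in the reduced hypersurface $a\alpha=b\beta$, so the coefficient is divisible by $(a\alpha-b\beta)^{n-n'}$. Therefore $s=\sum_{|I|=n}\tilde s_IJ^I$ with all $\tilde s_I$ holomorphic on $T^*\widetilde X$. Each $\tilde s_I$ agrees with $s_I$ over $\mathcal Z$.

Finally, the covector $\zeta\,d\gamma+\sum\xi_i\,dz_i$ on $K^\circ$ corresponds to $\frac{\zeta}{2\gamma}dz_1+\sum\xi_i\,dz_i$ on $W$. Its pullback to $\widetilde X$ at $a=b=\gamma$ is
\[
\frac{\zeta}{2\gamma}(b\,da+a\,db)+\sum\xi_i\,dz_i=\frac\zeta2(da+db)+\sum\xi_i\,dz_i .
\]
This depends holomorphically on $(\gamma,z_i,\zeta,\xi_i)$ across $\gamma=0$. Since $\bar s$ is the value of $\tilde s_I$ at this covector, it is regular.
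\end{proof}

\subsection{Removing hyperplanes}
\begin{proposition}\label{prop:sub}
For every nonempty $\cB\subset\cA$, we have $\tau(K(\cA))\le\tau(K(\cB))$.
\end{proposition}
\begin{proof}
Suppose $\cB\ne\cA$, and take $D$ as in Lemma \ref{lem:ear}. The relations of $\cB\cup D$ are spanned by those of $\cB$ and one further relation $\sum_Dc_e\ell_e=f$. Here all $c_e\ne0$, and $f$ is a nonzero element of the span of $\cB$. After rescaling coordinates, $K(\cB\cup D)$ is thus the cone $V_{|D|}$ attached to $V=K(\cB)$ and $f$. It is normal, so Lemma \ref{lem:squares}(b) gives $\tau(K(\cB\cup D))\le\tau(K(\cB))$. We conclude by descending induction on $|\cB|$.
\end{proof}

\subsection{The wild case}
\begin{proposition}\label{prop:wild}
If $\cA$ is wild, then $\tau(K(\cA))=0$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:config} to the set of lines spanned by the weights, and put $\cB=\{\ell_e\mid q_e\notin F\}$. Since $F$ is spanned by weights, the relations \eqref{eq:relations} supported on $\cB$ are those with $\phi|_F=0$. Choose a vector representing each $p\in P'$, and let $n_p\ge1$ be the number of weights mapping to $p$. After rescaling coordinates, $K(\cB)$ becomes
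\[
K(P',\mathbf n)=\Bigl\{(w_p)\in\prod_{p\in P'}\C^{n_p}\Bigm|\sum_{p\in P'}Q_p\,p=0\Bigr\},\qquad Q_p=w_{p,1}^2+\dots+w_{p,n_p}^2 .
\]
Call a tuple $\mathbf n$ of positive integers \emph{admissible} if the points of $P'$ outside any hyperplane have total multiplicity at least three. Our tuple is admissible by \ref{H1}. For any admissible tuple, $K(P',\mathbf n)$ is the Kummer cover of a set of pairwise non-proportional nonzero forms, and so is integral.

We claim that $\tau(K(P',\mathbf n))\le\tau(K(P',\mathbf n'))$ whenever $\mathbf n'\le\mathbf n$ is admissible. Every tuple between the two is admissible, so it suffices to lower a single $n_p$ by one. The equations taken modulo $p$ do not involve $w_p$. They define the Kummer cover $V$ of the forms belonging to the other points. The remaining equation reads $Q_p=f$. We have $f\ne0$ on $V$, because $P'\setminus\{p\}$ spans in each of the cases (I)--(III), so that no relation is supported on the forms belonging to $p$. The claim now follows from Lemma \ref{lem:squares}(a).

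By Proposition \ref{prop:sub}, it remains to find an admissible $\mathbf n'\le\mathbf n$ with $\tau(K(P',\mathbf n'))=0$.

\emph{Case \textup{(I)}.} Take all $n'_p=1$. Since the points of $P'$ are distinct, we get the cone over a smooth complete intersection of two quadrics, of dimension $|P'|-3\ge1$. Apply Lemma \ref{lem:base}(i) or (iii).

\emph{Case \textup{(II)}.} Take all $n'_p=1$, which is admissible as no four points are collinear. We get the cone over a complete intersection $Z\subset\PP^5$ of three quadrics. This is the Kummer cover of a plane along six distinct lines. No four of these lines are concurrent: otherwise they would satisfy two independent relations, and the other two points of $P'$ would coincide. So $Z$ is smooth except over triple points, where it has ordinary double points $u_1^2+u_2^2+u_3^2=0$. By adjunction $Z$ is a K3 surface, and Lemma \ref{lem:base}(ii) applies.

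\emph{Case \textup{(III)}.} Choose the vectors so that $p_0+p_1+p_2=0=p_0+p_3+p_4$. The equations become
\[
Q_1=Q_2,\qquad Q_3=Q_4,\qquad Q_0=Q_2+Q_4.
\]
Admissibility gives $n_1+n_2\ge3$ and $n_3+n_4\ge3$. After relabelling we may take $\mathbf n'=(1,2,1,2,1)$, which is admissible. This gives the cone
\[
a_1b_1=u^2,\qquad a_2b_2=v^2,\qquad w^2=u^2+v^2.
\]
Apply Lemma \ref{lem:squares}(c) with $f=u$ and $c=2$. It removes $a_1,b_1$ and adjoins $x=\sqrt u$, which leaves the integral cone $\{a_2b_2=v^2,\ w^2=x^4+v^2\}$. Apply it again with $f=v$ to obtain
\[
w^2=x^4+y^4.
\]
Up to a rescaling of the grading, this is the cone over a curve of genus one with a polarization of degree two. Lemma \ref{lem:base}(i) finishes the proof.
\end{proof}

\subsection{The tame case}
If $\cA$ is tame, there are a partition of $\{1,\dots,N\}$ into nonempty sets $E_0,\dots,E_k$ and constants $c_e\ne0$ such that
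\begin{equation}\label{eq:theta}
W=\Bigl\{z\in\C^N\Bigm|\sum_{e\in E_0}c_ez_e=\dots=\sum_{e\in E_k}c_ez_e\Bigr\}.
\end{equation}
Indeed, for $k=0$ irreducibility gives $N=1$. For $k=1$ there is one equation, which involves every coordinate, and we split it in two. For $k\ge2$ irreducibility forces $\nu=k+1$, and the $k+1$ lines form a circuit. Choose generators with $p_0+\dots+p_k=0$, and write $q_e=c_ep_i$ for $e\in E_i$.

Put $n_i=|E_i|$. By \ref{H1} at most one $n_i$ equals $1$, so we may assume $n_i\ge2$ for $i\ge1$.

\begin{proposition}\label{prop:tame}
If $\cA$ is tame, then $\tau(K(\cA))\le2^{-k}$.
\end{proposition}
\begin{proof}
By \eqref{eq:theta}, $K(\cA)$ is defined by the equality of $k+1$ nondegenerate quadratic forms in disjoint sets of variables, of ranks $n_0,\dots,n_k$. By Lemma \ref{lem:squares}(a) we may lower the ranks to $(1,2,\dots,2)$. All intermediate cones are Kummer covers of reduced sets of forms, and hence integral. We arrive at $Y_0$, where
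\[
Y_i=\bigl\{a_{i+1}b_{i+1}=\dots=a_kb_k=u_i^{2^{i+1}}\bigr\},\qquad\deg u_i=2^{-i},\quad\deg a_l=\deg b_l=1.
\]
Each $Y_i$ is integral. For $i<k$, Lemma \ref{lem:squares}(c) with $f=u_i$ removes $a_{i+1},b_{i+1}$ and adjoins $u_{i+1}=\sqrt{u_i}$. Thus $\tau(Y_i)\le\tau(Y_{i+1})$. Finally, $Y_k$ is an affine line whose coordinate has degree $2^{-k}$, so $\tau(Y_k)=2^{-k}$.
\end{proof}

\section{Completion of the proofs of the main statements}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (2) follows from Propositions \ref{prop:kummer} and \ref{prop:wild}. Suppose that $\cA$ is tame. Then $\tau(X)\le2^{-k}$ by Propositions \ref{prop:kummer} and \ref{prop:tame}. By \eqref{eq:theta},
\[
M=\{Q_0=\dots=Q_k\},\qquad Q_i=\sum_{e\in E_i}c_ex_ey_e .
\]
Let $t$ be the common value of the $Q_i$. Let $\mathcal H_i^a$ be the space of $Q_i$-harmonic polynomials of degree $a$ on $\C^{2n_i}$. The classical decomposition into spherical harmonics gives
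\[
\OO(M)=\bigoplus_{s,a_0,\dots,a_k\ge0}t^s\,\mathcal H_0^{a_0}\otimes\dots\otimes\mathcal H_k^{a_k}.
\]
Put $\kappa_i=a_i+n_i-1\ge0$. The group $\prod_iSO(Q_i)$ acts on $M$ and contains $T$. The Casimir operator of $SO(Q_i)$, suitably normalized and shifted by a constant, is an operator $C_i$ of order two which acts on the above summand by $\kappa_i^2$. The Euler field, shifted by $\sum(n_i-1)$, is an operator $\mathcal E$ which acts by $2s+\sum\kappa_i$. The expression
\[
\Pi=\prod_{\varepsilon\in\{\pm1\}^{k+1}}\Bigl(\mathcal E-\sum_{i=0}^k\varepsilon_i\sqrt{C_i}\Bigr)
\]
is even in each square root, so it is a polynomial in the commuting operators $\mathcal E,C_0,\dots,C_k$. It is therefore a $T$-invariant differential operator of order at most $2^{k+1}$. Its eigenvalue on the above summand is
\[
\prod_\varepsilon\Bigl(2s+\sum_i(1-\varepsilon_i)\kappa_i\Bigr),
\]
which vanishes exactly when $s=0$. Hence $\Delta=t^{-1}\Pi$ preserves $\OO(M)$. It is a $T$-invariant differential operator of degree $-2$, and $\Delta(t^s)$ is a nonzero multiple of $t^{s-1}$ for $s\ge1$.

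Since $t\in\OO(X)$, the restriction of $\Delta$ to $\OO(X)$ is nonzero. On the other hand, the bound $\tau(X)\le2^{-k}$ forces every nonzero operator of degree $-2$ to have order at least $2^{k+1}$. This proves the assertions on $\tau(X)$ and on the least order.

Let $I\subset\OO(M)$ be a nonzero ideal preserved by all differential operators. Its zero set is a proper closed subset, stable under the connected group $\C^*\times\prod SO(Q_i)$. This group is transitive on the dense open set $\{t\ne0\}$. So $t^s\in I$ for some $s$, and applying $\Delta^s$ gives $1\in I$. Thus $\OO(M)$ is $D$-simple. For $0\ne f\in\OO(X)$, choose an operator on $\OO(M)$ sending $f$ to $1$. Composing it with the Reynolds operator of $T$ gives such an operator on $\OO(X)$. Hence $\OO(X)$ is $D$-simple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
The irreducible components $\cA_i$ give decompositions $W=\bigoplus W_i$ and $M=\prod M_i$. Suppose that all $\cA_i$ are tame. The last paragraph of the preceding proof applies to $M$, with the product of the functions $t$ and the product of the operators $\Delta$. So $\OO(X)$ is $D$-simple.

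Suppose that $\cA_1$ is wild. Grade $\OO(X)$ by the degree in the variables of the other components. The part of degree zero is a direct summand, and it is the coordinate ring of the cone attached to $(\Lambda\cap W_1,\cA_1)$. By Theorem \ref{thm:main}(2) it is not $D$-simple, so neither is $\OO(X)$.
\end{proof}

For the moduli spaces, we need to see the obstruction in the completed local ring.

\begin{lemma}\label{lem:formal}
Let $X,X'$ be cones with $\dim X>0$ and $\tau(X)=0$. Let $y$ be a closed point of a scheme $Y$ of finite type over $\C$. If $\widehat\OO_{Y,y}$ is isomorphic to the completion $R$ of $X\times X'$ at its vertex, then $\OO_{Y,y}$ is not $D$-simple.
\end{lemma}
\begin{proof}
Let $o$ be the vertex of $X$, and $I\subset R$ the ideal of $\{o\}\times X'$. A differential operator $\delta$ of order $j$ on $\OO_{Y,y}$ maps $\mathfrak m_y^{n+j}$ into $\mathfrak m_y^n$. It therefore extends to a continuous differential operator on $R$. Take a homogeneous $g\in\OO(X')$ and a homogeneous linear functional $\phi$ on $\OO(X')$. The map $f\mapsto(1\otimes\phi)\,\delta(f\otimes g)$ is a differential operator from $\OO(X)$ to its completion. Its homogeneous components are differential operators on $\OO(X)$, so those of negative degree vanish. By continuity, $\delta(I)\subset I$.

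Thus $I\cap\OO_{Y,y}$ is a proper ideal preserved by all differential operators. The cone $X$ is singular at $o$, since a graded polynomial ring has derivations of negative degree. Hence $\{o\}\times X'$ lies in the singular locus, and the radical ideal $I$ contains the ideal of the singular locus of $Y$. That ideal is nonzero, because $\OO_{Y,y}\subset R$ is reduced.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
Consider the positive roots of an irreducible root system of rank $k\ge2$, each repeated at least twice, as a list of weights. This list is irreducible. Consequently every hyperplane misses at least two positive roots, and so at least four weights. Thus \ref{H1} and \ref{H2} hold. Except in type $A_2$ there are at least $k+2$ positive roots, so the resulting cone is wild. We show that such a cone is a factor of the formal local model in each case.

(1) At a reductive representation $\rho$, the completion of $Y$ is that of $C\git Z_G(\rho)$ at its vertex. Here $C\subset H^1(\Sigma,\mathfrak g_\rho)$ is defined by $[\eta,\eta]=0$; see \cite{GM} and \cite[Theorem 10.4 and Proposition 10.5]{Si}. At our point, $Z_G(\rho)$ is a maximal torus, with Lie algebra $\mathfrak t$. Each root $\alpha$ gives a nontrivial local system of rank one, with $H^0=H^2=0$ and $\dim H^1=2g-2$. The groups $H^1$ for $\alpha$ and $-\alpha$ are dual, and $H^2(\Sigma,\mathfrak g_\rho)=\mathfrak t$. Hence
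\[
C=H^1(\Sigma,\mathfrak t)\times\Bigl\{\sum_{\alpha>0}\langle x_\alpha,y_\alpha\rangle\,\alpha^\vee=0\Bigr\}.
\]
After identifying coroots with multiples of roots and rescaling, the equation is the moment map equation of the adjoint torus. So $C\git Z_G(\rho)$ is the product of an affine space and one toric hyperK\"ahler cone for each simple factor of $G$. The weights of each cone are the positive roots of that factor, repeated $2g-2$ times. By assumption one of these cones is wild.

(2) The completions at corresponding points in (1) and (2) are isomorphic, by Simpson's isosingularity theorem \cite[Theorem 10.6]{Si}.

(3) At a polystable sheaf $F$, the completion of $Y$ is that of $\mu^{-1}(0)\git\operatorname{Aut}F$, where $\mu:\Ext^1(F,F)\to\Ext^2(F,F)$ is the Yoneda square \cite{AS,BZ}. In our case $\operatorname{Aut}F=(\C^*)^n$, and $\dim\Ext^1(F_i,F_j)=v^2$ for $i\ne j$. So the model is the product of an affine space and the cone whose weights are the positive roots of $A_{n-1}$, repeated $v^2$ times. This cone is wild for $n\ge4$.

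By Theorem \ref{thm:main}(2) and Lemma \ref{lem:formal}, $\OO_{Y,y}$ is not $D$-simple. The same holds for the local ring of any \'etale neighbourhood of $y$, which has the same completion. Local rings of reductive quotients of smooth affine varieties are $D$-simple by \cite[Proposition 3.1]{Sm}, so the second assertion follows. Finally, the good moduli space of a smooth stack of finite type with affine diagonal is \'etale locally such a quotient \cite[Theorem 4.12]{AHR}.
\end{proof}

\begin{remark}
Fu and Liu \cite{FL} ask when the affine closure of the cotangent bundle of a smooth variety is a symplectic variety. For wild $\cA$, this fails for $X^{\reg}$. Indeed, suppose that $S=\Spec\OO(T^*X^{\reg})$ is of finite type. It then contains $T^*X^{\reg}$ as an open subset with complement of codimension at least two \cite[\S2.3]{FL}. By Theorem \ref{thm:main}(2), the grading of $\OO(S)$ by degree is nonnegative. So the lowest degree of a function defines a divisorial valuation with a center on $S$. The symplectic volume form has degree zero, and hence has a simple pole along this divisor. Thus $S$ does not have canonical singularities.
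\end{remark}

\end{document}
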